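\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}[#1]}
\DeclareMathOperator{\oig}{oig}
\DeclareMathOperator{\ds}{ds}
\DeclareMathOperator{\fat}{fat}
\DeclareMathOperator{\vc}{vc}
\DeclareMathOperator{\med}{med}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\side}{side}

\title{The Optimal Sample Complexity of Realizable Regression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the worst-case sample complexity of realizable regression in terms of the scale-sensitive one-inclusion graph dimension $d$. It is of order $(d\log(1/\eps)+\log(1/\delta))/\eps$, and is attained by taking medians of weak predictors. In contrast with classification, the factor $\log(1/\eps)$ cannot be removed by any learner. We also disprove the conjecture of Attias, Hanneke, Kalavasis, Karbasi and Velegkas that the scale-sensitive DS dimension characterizes learnability. Finally, we identify what survives of the conjecture. A variant that asks for neighbors in only half of the directions is true, and no larger fraction works. The original statement holds for finite label sets, with an overhead polynomial in the number of bits per label.
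\end{abstract}

\section{Introduction}

In \emph{realizable regression}, a learner sees the exact values of an unknown function $f$ from a known class $F\subseteq[0,1]^\Omega$ at independent random points, and must predict $f$ at a fresh point. A finite fat-shattering dimension at every scale suffices for this task \citep{BLW,ABCH}. It is not necessary, because the low-order digits of one label may describe the whole target. A necessary condition was given by \citet{Simon}, and a characterization by \citet{AHKKV}: $F$ is learnable if and only if its one-inclusion graph dimension $\oig_\gamma(F)$ is finite at every scale $\gamma$.

This paper answers two questions left by that work. The first is quantitative. Let $m_\gamma(F;\eps,\delta)$ be the number of examples needed to predict $f$ within $\gamma$, outside a set of measure $\eps$, with confidence $1-\delta$. For small $\eps$ and $\delta$, the bounds of \citet{AHKKV} read
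\begin{equation}\label{eq:known}
c\,\frac{\oig_{2\gamma}(F)}{\eps}
\;\le\; m_\gamma(F;\eps,\delta)\;\le\;
\frac{C}{\eps}\left(\oig_\gamma(F)\log^2\frac{\oig_\gamma(F)}{\eps}+\log\frac1\delta\right),
\end{equation}
and one would like to know the true order. The second question is their conjecture that learnability is also characterized by a simpler parameter, the scale-sensitive DS dimension $\ds_\gamma(F)$.

For classification, both questions have been settled. A binary class of VC dimension $d$ has sample complexity $\Theta((d+\log(1/\delta))/\eps)$ \citep{Hanneke}. The DS dimension of \citet{DS} characterizes multiclass learnability \citep{BCDMY} and gives the same rate \citep{ACSZ,Pabbaraju}. It is natural to expect regression to follow suit.

We show that it does not, on either count.
\begin{itemize}
\item Among classes with $\oig_\gamma(F)\le d$, the worst-case sample complexity is
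\[
\Theta\left(\frac{d\log(1/\eps)+\log(1/\delta)}{\eps}\right).
\]
The same holds for the absolute loss, with $\gamma=\eps/2$. The lower bound applies to all learners, and one learnable class witnesses it for all $\eps$ and $\delta$ at once. See Theorems~\ref{thm:upper} and~\ref{thm:lower}.

\item There is a class that is not learnable, although
\[
\ds_\gamma(F)\le\max\{1,\log_2(1/\gamma)\},\qquad\gamma>0.
\]
This refutes the conjecture. See Theorem~\ref{thm:ds}.

\item The DS dimension looks for finite families in which every member has a neighbor in every direction. We consider a variant that asks for neighbors in a $\theta$ fraction of the directions, and show that it characterizes learnability exactly when $\theta\le1/2$. See Theorem~\ref{thm:half}.

\item If $F$ takes at most $L$ values at each point and $\ds_\gamma(F)\le d$, then its fat-shattering dimension at scale $\gamma$ is $O(d\log^2(dL))$. Thus the conjecture holds at finite precision. A factor $\log L/\log\log L$ is unavoidable, both in this bound and in the sample complexity. See Theorem~\ref{thm:finite}.
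\end{itemize}

The upper bound in Theorem~\ref{thm:finite} uses the method of \citet{AK} for $k$-fold aggregations. They pass from real-valued classes to partial Boolean ones, and then use the fact that an aggregate is determined by its constituents. Its complexity is therefore at most the sum of theirs, up to logarithmic factors. We apply this argument to a max-min aggregate, and Theorem~\ref{thm:half} uses the same passage to partial classes. Theorems~\ref{thm:upper} and~\ref{thm:half} also involve $k$-fold aggregates, obtained by median boosting, and there we charge each constituent for the examples on which it was trained. This cost adds up with no logarithmic loss: a median of $k\approx\log(1/\eps)$ weak predictors costs $kd$. Theorem~\ref{thm:lower} shows, by a separate construction, that no learner can pay less.

\paragraph{Applications.}
Theorem~\ref{thm:lower} is not an artifact of the choice of dimension. It gives a learnable class for which $\eps\, m_\gamma(F;\eps,\delta)\to\infty$ as $\eps\to0$, with $\gamma$ and $\delta$ fixed. Hence no parameter that is finite for all learnable classes can yield a bound of the form $O((d+\log(1/\delta))/\eps)$.

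It also limits boosting. When weak hypotheses come from a fixed VC class, error $\eps$ can be reached with $O(1/\eps)$ examples \citep{LR}. We obtain a regression problem that has a weak learner using $59$ examples, and on which every strong learner needs $\Omega(\eps^{-1}\log(1/\eps))$ examples.

Both of our constructions can also be read as binary classification problems in which each training label comes with an annotation that is unavailable at test time. This is the setting of learning with privileged information \citep{VV}, and the lower bounds apply there unchanged.

\paragraph{Related work.}
One-inclusion graphs were introduced to learning by \citet{HLW}. Regression bounds without the factor $\log(1/\eps)$ are known in terms of fat-shattering parameters \citep{ACSZ} and of the $\gamma$-graph dimension \citep{HLZ}. These parameters can be infinite for learnable classes.

The upper bound in \eqref{eq:known} combines median boosting \citep{FS,Kegl,HKS} with a sample compression bound. To save a logarithm, we use the observation of \citet{CLR}, made for voting classifiers, that boosting by resampling is unaffected by the removal of an example that was never drawn. We then pass to high probability by the martingale argument of \citet{ACSZ}. Both steps are proved here in the form we need. For small $\theta$, Theorem~\ref{thm:half} is close to a dual form of the characterization of \citet{AHKKV}; its point is the exact threshold. Theorem~\ref{thm:finite} is a scale-sensitive relative of the comparisons between multiclass dimensions in \citet{BCHL}.

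Storing information in the low-order digits of labels goes back to \citet{BLW}. The construction for Theorem~\ref{thm:ds} borrows from the puzzle of two consecutive integers in \citet{Littlewood}: someone who sees only one of them can rarely tell whether it is the larger. To our knowledge, the classes built for Theorems~\ref{thm:lower} and~\ref{thm:ds} are new.

\section{Preliminaries}

\paragraph{Realizable regression.}
To avoid questions of measurability, the domain $\Omega$ is countable. A \emph{learner} is a possibly randomized map from labeled samples to functions $h:\Omega\to[0,1]$. Its input is $(x_j,f(x_j))_{j\le m}$, where $f\in F$ and the $x_j$ are drawn independently from a distribution $\mu$.

We write $m_\gamma(F;\eps,\delta)$ for the least $m$ at which some learner guarantees
\[
\mu\{x:|h(x)-f(x)|>\gamma\}\le\eps
\]
with probability at least $1-\delta$, for all $f\in F$ and all $\mu$. We write $m(F;\eps,\delta)$ when the guarantee is $\E_{x\sim\mu}|h(x)-f(x)|\le\eps$ instead. The class is \emph{learnable} if $m(F;\eps,\delta)<\infty$ for all $\eps,\delta\in(0,1)$. Clearly,
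\begin{equation}\label{eq:abs}
m(F;\eps,\delta)\le m_{\eps/2}(F;\eps/2,\delta).
\end{equation}

\paragraph{One-inclusion graph dimension.}
For $S=(x_1,\ldots,x_n)\in\Omega^n$, let $F(S)\subseteq[0,1]^n$ be the set of restrictions of members of $F$ to $S$. Let $B\subseteq F(S)$ be finite. For $f\in B$ and $i\in[n]$, the \emph{edge} $e_{i,f}$ is the set of members of $B$ that agree with $f$ outside coordinate $i$, tagged with the direction $i$. An \emph{orientation} $\sigma$ selects a member $\sigma(e)$ of every edge $e$. The \emph{$\gamma$-out-degree} of $f$ is
\[
\bigl|\{i\in[n]:|\sigma(e_{i,f})_i-f_i|>\gamma\}\bigr|.
\]
Following \citet{AHKKV}, $\oig_\gamma(F)$ is the supremum of those $n$ for which there are $S\in\Omega^n$ and a finite $B\subseteq F(S)$ such that every orientation leaves some member with $\gamma$-out-degree greater than $n/3$.

\paragraph{Pseudo-cubes.}
Two vectors $f,g\in[0,1]^n$ are \emph{$\gamma$-neighbors in direction $i$} if they agree outside coordinate $i$ and $|f_i-g_i|>\gamma$. A finite nonempty $B\subseteq[0,1]^n$ is a \emph{$\gamma$-pseudo-cube} if each member has a $\gamma$-neighbor in $B$ in every direction, and any two members that differ in exactly one coordinate are $\gamma$-neighbors.\footnote{Theorems~\ref{thm:ds} and~\ref{thm:finite}, and their proofs, hold with or without the second requirement.} The dimension $\ds_\gamma(F)$ is the supremum of those $n$ for which $F(S)$ contains a $\gamma$-pseudo-cube for some $S\in\Omega^n$.

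\paragraph{Neighbor graphs.}
A \emph{$\gamma$-neighbor graph} on $S\in\Omega^n$ consists of a finite nonempty family $(f_u)_{u\in U}$ in $F$, with repetitions allowed, and matchings $E_1,\ldots,E_n$ on $U$. Whenever $\{u,w\}\in E_i$, the restrictions of $f_u$ and $f_w$ to $S$ must be $\gamma$-neighbors in direction $i$. We call the graph a \emph{$(\gamma,\theta)$-cube} if every $u$ is covered by at least $\theta n$ of the matchings. Let $\ds^\theta_\gamma(F)$ be the supremum of those $n$ for which a $(\gamma,\theta)$-cube exists.

A $\gamma$-pseudo-cube gives a $(\gamma,1)$-cube: take two copies of it, order each edge cyclically, and match every member of the first copy to its successor in the second.

\paragraph{Partial concepts and fat-shattering.}
A \emph{partial class} is a set $F^\star\subseteq\{0,1,\star\}^\Omega$. Its dimension $\vc(F^\star)$ is the largest size of a set on which it realizes all $\{0,1\}$-valued patterns. A class $\bar F\subseteq\{0,1\}^\Omega$ \emph{disambiguates} $F^\star$ if each member of $F^\star$ agrees with some member of $\bar F$ wherever it is not $\star$. As in \citet{AK}, let $[t]^\star_\gamma$ equal $1$ for $t\ge\gamma$, equal $0$ for $t\le-\gamma$, and equal $\star$ in between. The fat-shattering dimension $\fat_\gamma(F)$ is the supremum of $\vc([F-r]^\star_\gamma)$ over shifts $r:\Omega\to\mathbb R$.

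\paragraph{Notation.}
We put $[n]=\{1,\ldots,n\}$ and $\Log x=\max\{1,\log x\}$, where $\log$ is the natural logarithm. A subscript $-i$ deletes the $i$th entry of a sequence. An empty supremum is $0$. The letters $C$ and $c$ stand for positive universal constants, not necessarily the same at each occurrence.

\section{Main Results}

We begin with the sample complexity.

\begin{theorem}[Upper bound via $k$-fold medians]\label{thm:upper}
Let $F\subseteq[0,1]^\Omega$ and $\gamma>0$, and suppose that $d=\oig_\gamma(F)$ is finite. Then
\[
m_\gamma(F;\eps,\delta)\le C\,\frac{d\Log(1/\eps)+\Log(1/\delta)}{\eps},
\qquad 0<\eps,\delta<1.
\]
\end{theorem}

\begin{theorem}[Matching lower bound]\label{thm:lower}
For every $d\ge60$ and $0<\gamma<1/2$ there is a learnable class $F$ with $\oig_\gamma(F)\le d$ such that
\[
\min\{m_\gamma(F;\eps,\delta),\,m(F;\eps,\delta)\}\ge c\,\frac{d\log(1/\eps)+\log(1/\delta)}{\eps},
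\qquad 0<\eps,\delta\le\frac1{64}.
\]
\end{theorem}

\paragraph{Remark.}
For $\gamma\ge1/2$ the constant prediction $1/2$ is always within $\gamma$, so all nontrivial scales are covered. The numbers $60$ and $64$ are chosen for convenience.

\medskip
Combining the two theorems with \eqref{eq:abs} gives the following.

\begin{corollary}[Optimal sample complexity]
For $d\ge60$, $0<\gamma<1/2$ and $0<\eps,\delta\le1/64$, both
\[
\sup_{F:\ \oig_\gamma(F)\le d}m_\gamma(F;\eps,\delta)
\qquad\text{and}\qquad
\sup_{F:\ \oig_{\eps/2}(F)\le d}m(F;\eps,\delta)
\]
are within universal constant factors of $(d\log(1/\eps)+\log(1/\delta))/\eps$.
\end{corollary}

We turn to the conjecture of \citet{AHKKV}, which states that $F$ is learnable if and only if $\ds_\gamma(F)<\infty$ for all $\gamma>0$. They proved that the condition is necessary. It is not sufficient.

\begin{theorem}[The DS dimension does not characterize learnability]\label{thm:ds}
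There is a countable class $F$ of $(0,1)$-valued functions that is not learnable and satisfies
\[
\ds_\gamma(F)\le\max\{1,\log_2(1/\gamma)\},\qquad\gamma>0.
\]
\end{theorem}

The next result locates the point at which this type of condition starts to work.

\begin{theorem}[Half of the directions]\label{thm:half}
If $0<\theta\le1/2$, then a class $F$ is learnable if and only if $\ds_\gamma^\theta(F)<\infty$ for all $\gamma>0$. If $1/2<\theta\le1$, then this condition is necessary but not sufficient.
\end{theorem}

The failure in Theorem~\ref{thm:ds} requires labels of unbounded precision.

\begin{theorem}[Finitely many labels]\label{thm:finite}
If $F$ takes at most $L$ values at each point and $d=\ds_\gamma(F)$ is finite, then
\[
\fat_\gamma(F)\le Cd\Log^2(dL).
\]
Conversely, for all $n\ge2$ and $0<\gamma\le1/4$, some class taking at most $(2n+1)^{n}$ values at each point has $\ds_\gamma(F)\le1$, $\fat_\gamma(F)=n$ and $m(F;1/64,1/64)>n/2$.
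\end{theorem}

\section{Proofs}

Three routine lemmas used in this section are proved in the Appendix.

\subsection{Proof of Theorem~\ref{thm:upper}}

\paragraph{Tasks and weak learners.}
A \emph{task} assigns to each label $y\in[0,1]$ a closed interval $I(y)\subseteq[0,1]$ of acceptable predictions. Given the target $f$, a function $h$ \emph{errs at $x$} if $h(x)\notin I(f(x))$. Let $0<\eta<1/2$. A learner $W$ is \emph{$(d,\eta)$-weak} for $(F,I)$ if it uses $d$ examples and, for all $f\in F$ and all $\mu$, its output errs at a fresh point with probability at most $1/2-\eta$. This probability is over the sample, the fresh point and the randomness of $W$.

Given such a $W$ and an odd $k$, put $\beta=(1+2\eta)/(1-2\eta)$ and define a learner $A_k$ as follows. On the sample $z=(x_j,f(x_j))_{j\le n}$, for $t=1,\ldots,k$, set
\[
w_t(j)=\beta^{|\{u<t\,:\,h_u\text{ errs at }x_j\}|},\qquad j\in[n].
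\]
Draw $d$ indices independently with probabilities proportional to $w_t$, and let $h_t$ be the output of $W$ on the corresponding examples. The output of $A_k$ is the $k$-fold median $\med(h_1,\ldots,h_k)$. Its law does not depend on the order of the sample.

\begin{lemma}[Leave-one-out error of a $k$-fold median]\label{lem:median}
For all $f\in F$, $n\ge2$ and $x_1,\ldots,x_n\in\Omega$,
\[
\sum_{i=1}^n\P\bigl(A_k(z_{-i})\text{ errs at }x_i\bigr)\le kd+ne^{-2\eta^2k}.
\]
\end{lemma}

\begin{proof}
Let $\xi_{t,a,j}$, for $t\in[k]$, $a\in[d]$ and $j\in[n]$, be independent standard exponential variables. Take the $a$th index of round $t$ to be the available $j$ that minimizes $\xi_{t,a,j}/w_t(j)$; this has the required law. Run $A_k$ on $z$ and on every $z_{-i}$ with the same variables $\xi$, and with the same internal randomness of $W$ in each round.

Let $T$ be the set of indices drawn in the run on $z$, so that $|T|\le kd$. If $i\notin T$, the run on $z_{-i}$ produces the same $h_1,\ldots,h_k$. This follows by induction on $t$: the weight $w_t(j)$ depends only on $h_1,\ldots,h_{t-1}$ and the $j$th example, and deleting an index that is not the minimizer leaves the minimizer unchanged. Hence the sum in the lemma is at most $kd$ plus the expected number of $j$ such that $A_k(z)$ errs at $x_j$.

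In the run on $z$, let $Z_t=\sum_jw_t(j)$ for $t\le k+1$. The guarantee of $W$, applied to the distribution with weights $w_t/Z_t$, gives
\[
\E[Z_{t+1}\mid h_1,\ldots,h_{t-1}]\le\bigl(1+(\beta-1)(\tfrac12-\eta)\bigr)Z_t=(1+2\eta)Z_t.
\]
Since $I(f(x_j))$ is an interval, the median can err at $x_j$ only if at least $k/2$ of the $h_t$ do, and then $w_{k+1}(j)\ge\beta^{k/2}$. The expected number of such $j$ is at most
\[
\beta^{-k/2}\,\E Z_{k+1}\le n\beta^{-k/2}(1+2\eta)^k=n(1-4\eta^2)^{k/2}\le ne^{-2\eta^2k}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:strong}
If $(F,I)$ has a $(d,\eta)$-weak learner, then it has a learner that uses at most
\[
C\,\frac{d\eta^{-2}\Log(1/\eps)+\Log(1/\delta)}{\eps}
\]
examples and, with probability at least $1-\delta$, errs on a set of measure at most $\eps$.
\end{corollary}

\begin{proof}
Let $k$ be the least odd integer with $e^{-2\eta^2k}\le\eps/24$, and let $m=\lceil(12kd+16\log(1/\delta))/\eps\rceil$. By Lemma~\ref{lem:median}, Lemma~\ref{lem:whp} applies to $A_k$ with $M=kd+m\eps/12$. It gives a learner that uses $2m$ examples and has error at most $(6kd+8\log(1/\delta))/m+\eps/2\le\eps$.
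\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $I(y)=[y-\gamma,y+\gamma]\cap[0,1]$ and $n=d+1$. For $S\in\Omega^n$, every finite $B\subseteq F(S)$ has an orientation $\sigma$ with all $\gamma$-out-degrees at most $n/3$. Apply Lemma~\ref{lem:compact} with $P(i,f_{-i})=\sigma(e_{i,f})_i$, $\lambda(p,y)=\ind{|p-y|>\gamma}$ and $\alpha=1/3$. This yields a $(d,1/6)$-weak learner, and Corollary~\ref{cor:strong} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

\paragraph{Encoding configurations.}
In both of our constructions, a \emph{configuration} gives each point $i$ of a finite set a bit $v_i$ and a \emph{row} $a_i$ from a finite set. Fix an injection $\iota$ from rows into $(0,1)$. For $0<\rho\le1/4$, the \emph{encoding at amplitude $\rho$} is the function
\[
f(i)=|v_i-\rho\,\iota(a_i)|.
\]
The label $f(i)$ determines the pair $(v_i,a_i)$, and conversely. It lies in $(0,\rho)$ if $v_i=0$ and in $(1-\rho,1)$ if $v_i=1$. Labels with equal bits differ by less than $\rho$, and labels with different bits differ by more than $1/2$.

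Given encoded classes on disjoint domains, their \emph{disjoint union} consists of all their members, each extended by the value $1/2$ to the other domains.

\paragraph{A clique inside a tournament.}
Let $\mathcal T_n$ be the set of configurations on $[n]$ in which row $i$ is a vector of bits $(b_{ij})_{j\ne i}$, subject to the following conditions for all $i\ne j$:
\begin{equation}\label{eq:rules}
\begin{aligned}
v_i=v_j=1&\implies b_{ij}=b_{ji}=1,\\
v_i\ne v_j&\implies b_{ij}=b_{ji},\\
v_i=v_j=0&\implies b_{ij}\ne b_{ji}.
\end{aligned}
\end{equation}
On any large set of points, most bits can be recovered from the other labels.

\begin{lemma}\label{lem:rule}
For every $S\subseteq[n]$ there is a rule that guesses $v_i$, for $i\in S$, from the bits and rows of the points of $S\setminus\{i\}$, and makes at most $|S|/4+5$ wrong guesses on each configuration in $\mathcal T_n$.
\end{lemma}

\begin{proof}
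Let $A=\{l\in S:v_l=1\}$. Call $j\in S\setminus\{i\}$ a \emph{witness against $i$} if
\[
v_j=0,\qquad b_{ji}=0,\qquad b_{jl}=1\ \text{ for all }l\in A\setminus\{i\}.
\]
Guess $v_i=1$ if $b_{li}=1$ for all $l\in A\setminus\{i\}$ and there are at most two witnesses against $i$. Otherwise guess $v_i=0$. The rule reads neither $v_i$ nor row $i$.

Suppose that $v_i=1$ and the guess is wrong. By the first line of \eqref{eq:rules}, there must be at least three witnesses against $i$. For each such witness $j$, the point $i$ is the only $l\in A$ with $b_{jl}=0$. Distinct points of $A$ therefore have disjoint sets of witnesses, all outside $A$. So there are at most $|S|/4$ wrong guesses on $A$.

Let $Q$ be the set of wrongly guessed points outside $A$. For $j\in Q$ and $l\in A$ we have $b_{lj}=1$, and so $b_{jl}=1$ by the second line of \eqref{eq:rules}. By the third line, of any two points of $Q$, one is a witness against the other. Each point of $Q$ has at most two witnesses against it. Thus $\binom{|Q|}2\le2|Q|$, which gives $|Q|\le5$.
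\end{proof}

On the other hand, no bit equal to $1$ is determined by the other labels. If $v_i=1$, we can \emph{switch $i$ off}: set $v_i=0$, and replace $b_{ij}$ by $1-b_{ij}$ for every $j\neq i$ with $v_j=0$. The conditions \eqref{eq:rules} still hold, and only the label of $i$ changes. For fixed $i$ this operation is injective.

Let $N_s$ be the number of configurations in which exactly $s$ of the $v_i$ equal $1$. A pair of points has one admissible state if both bits are $1$, and two otherwise. As in the count of cliques in a random graph,
\begin{equation}\label{eq:count}
N_s=\binom ns2^{\binom n2-\binom s2},
\qquad\text{so}\qquad
\frac{N_s}{N_{s-1}}=\frac{n-s+1}{s\,2^{s-1}}\ge1\quad\text{when }n=s2^s.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $q=\lfloor d/60\rfloor$ and $\rho=\min\{\gamma,1/2-\gamma\}\le1/4$. For $s\ge1$, let $n_s=s2^s$ and let $\Omega_s$ consist of $q$ disjoint copies of $[n_s]$, called blocks. Let $F_s$ consist of the functions on $\Omega_s$ that encode, at amplitude $\rho/s$, an arbitrary member of $\mathcal T_{n_s}$ on each block. Let $F$ be the disjoint union of $F_1,F_2,\ldots$

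\smallskip\noindent\emph{The dimension.}
Fix a sequence $S$ of $N$ points and a finite $B\subseteq F(S)$. If a point is repeated in $S$, the edges in its directions are singletons and contribute nothing to any out-degree. At every other point $x$, say $x\in\Omega_s$, we guess whether the label is below, equal to, or above $1/2$. If no other point of $S$ in $\Omega_s$ has a label different from $1/2$, we guess $1/2$. Otherwise we apply Lemma~\ref{lem:rule} to the points of $S$ in the block of $x$. Orient each edge toward a member that agrees with the guess, if there is one, and arbitrarily otherwise.

For a target in $F_s$, all guesses outside $\Omega_s$ are right. If $S$ has only one distinct point in $\Omega_s$, at most one guess is wrong. Otherwise, summing Lemma~\ref{lem:rule} over the blocks, at most $N/4+5q$ guesses are wrong. A right guess does not contribute to the $\gamma$-out-degree, because $\rho/s\le\gamma$. Since $N/4+5q\le N/3$ for $N\ge60q$, we get $\oig_\gamma(F)\le d$.

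At any other scale $\gamma'>0$, right guesses can contribute only at points of the finitely many sets $\Omega_s$ with $\rho/s>\gamma'$. This adds a number independent of $N$ to the bound, so $\oig_{\gamma'}(F)<\infty$. By Theorem~\ref{thm:upper} and \eqref{eq:abs}, $F$ is learnable.

\smallskip\noindent\emph{Reduction to bits.}
Write $\side(y)=\ind{y\ge1/2}$. For $f\in F_s$ and $x\in\Omega_s$, a prediction on the wrong side of $1/2$ is at distance more than $1/2-\rho\ge\max\{\gamma,1/4\}$ from $f(x)$. Suppose that a learner with $m$ examples meets either of the two guarantees in the theorem. Then for all $f\in F_s$ and all $\mu$ supported on $\Omega_s$, its output $h$ satisfies
\begin{equation}\label{eq:side}
\mu\{x:\side(h(x))\ne\side(f(x))\}\le4\eps
\end{equation}
with probability at least $1-\delta$.

\smallskip\noindent\emph{The term in $\eps$.}
Take $s=\lfloor\log_2(1/\eps)\rfloor-5\ge1$ and $n=n_s$, so that $4\eps\le2^{-s-3}=s/(8n)$. Let $\mu$ be uniform on the $qn$ points of $\Omega_s$, and suppose that $m\le qn/2$.

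Let $U\subseteq F_s$ consist of the functions with exactly $s-1$ or $s$ bits $v_i$ equal to $1$ in each block. For $x\in\Omega_s$, consider the members of $U$ that have bit $1$ at $x$ and $s$ ones in the block of $x$. Let $E_x$ pair each of them with the function obtained by switching $x$ off. By injectivity, $E_x$ is a matching, and we obtain a $\frac12$-neighbor graph on $\Omega_s$. By \eqref{eq:count},
\[
\frac1{|U|}\sum_{x\in\Omega_s}|E_x|=\frac{qsN_s}{N_s+N_{s-1}}\ge\frac{qs}2.
\]

Let $g=\side(h)$ if this function has at most $2qs$ ones on $\Omega_s$, and let $g\equiv0$ otherwise. Draw $f$ uniformly from $U$, and let $X$ be the number of points of $\Omega_s$ where $g\ne\side(f)$. Lemma~\ref{lem:unseen}, applied to the learner that outputs $g$ and to the loss $\ind{\side(p)\ne\side(y)}$, gives $\E X\ge qs/4$.

Since $\side(f)$ has at most $qs$ ones on $\Omega_s$, we always have $X\le3qs$. When \eqref{eq:side} holds, $\side(h)$ differs from $\side(f)$ at no more than $qs/8$ points of $\Omega_s$; in that case $g=\side(h)$ and $X\le qs/8$. Hence $qs/4\le qs/8+3qs\delta$, which contradicts $\delta\le1/64$. We conclude that
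\[
m>\frac{qn}2=qs2^{s-1}\ge\frac{qs}{128\eps}\ge c\,\frac{d\log(1/\eps)}{\eps},
\]
where we used $q\ge d/120$ and $7s\ge s+6>\log_2(1/\eps)$.

\smallskip\noindent\emph{The term in $\delta$.}
Take two functions matched by some $E_x$. Let $\mu$ put mass $8\eps$ on $x$ and the rest on another point of $\Omega_s$. With probability $(1-8\eps)^m\ge e^{-16\eps m}$ the sample misses $x$. The two targets then produce the same sample, and \eqref{eq:side} fails for one of them. So $\delta\ge\frac12e^{-16\eps m}$, that is, $m\ge\log(1/(2\delta))/(16\eps)$. Averaging the two lower bounds proves the theorem.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ds}}

The four values of a pair of bits form a cycle, which is a pseudo-cube of dimension $2$. We unroll this cycle into a long path, for all pairs at once.

For $n\ge2$, a configuration in $\mathcal P_n$ is specified by $v\in\{0,1\}^n$ and integers $p_{ij}\in\{0,\ldots,4n-1\}$, for $1\le i<j\le n$, such that
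\[
\lfloor p_{ij}/2\rfloor\equiv v_i,\qquad\lceil p_{ij}/2\rceil\equiv v_j\pmod2.
\]
For $i<j$ put $a_{ij}=\lfloor p_{ij}/2\rfloor$ and $a_{ji}=\lceil p_{ij}/2\rceil$. Row $i$ is $(a_{ij})_{j\ne i}$. Let $G_{n,\rho}$ be the class of encodings of $\mathcal P_n$ at amplitude $\rho$.

The labels of $i$ and $j$ together determine $p=p_{ij}=a_{ij}+a_{ji}$. Each of the two labels alone confines $p$ to two consecutive integers. Consequently, for $i<j$,
\begin{equation}\label{eq:moves}
\begin{aligned}
&\text{changing $v_i$ while keeping the label of $j$ replaces $p$ by $p-(-1)^p$;}\\
&\text{changing $v_j$ while keeping the label of $i$ replaces $p$ by $p+(-1)^p$.}
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:path}
Let $n\ge2$ and $0<\rho\le1/4$.
\begin{enumerate}
\item[(a)] We have $m(G_{n,\rho};1/64,1/64)>n/2$.
\item[(b)] Let $\gamma\ge\rho$, let $S$ be a sequence with $s$ distinct points, and let $B\subseteq G_{n,\rho}(S)$ be nonempty. Then some member of $B$ has $\gamma$-neighbors in $B$ in at most $\lceil s/2\rceil$ directions.
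\end{enumerate}
\end{lemma}

\begin{proof}
(a) The four values of $(v_i,v_j)$ correspond to the four residues of $p_{ij}$ modulo $4$. Every $v$ thus extends to the same number of configurations, and in a uniformly random configuration each $p_{ij}$ is uniform on $\{0,\ldots,4n-1\}$.

Fix a point $i$. Change $v_i$, and update the integers of the $n-1$ pairs containing $i$ according to \eqref{eq:moves}. This operation is an involution and changes only the label of $i$. The result lies in $\mathcal P_n$ provided that none of these integers equals $0$ or $4n-1$, which holds with probability at least $1-(n-1)/(2n)\ge1/2$. We obtain a $\frac12$-neighbor graph on $[n]$ with $U=\mathcal P_n$ and $|E_i|\ge|U|/4$ for all $i$.

Apply Lemma~\ref{lem:unseen} with the loss $2|p-y|$. Under the uniform distribution on $[n]$, every learner with $m\le n/2$ examples has expected absolute error at least $1/16$ on some target. A learner with $\eps=\delta=1/64$ would have expected error at most $1/32$.

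(b) Choose $\lfloor s/2\rfloor$ disjoint pairs among the distinct points of $S$. The sum $\Phi$ of the integers $p_{ij}$ over these pairs is determined by the labels on $S$. Let $f\in B$ maximize $\Phi$.

Since $\gamma\ge\rho$, passing to a $\gamma$-neighbor changes the bit of one point and preserves the labels of all other points of $S$. Consider a chosen pair. By \eqref{eq:moves}, for one of its two points such a move would increase the integer of that pair by $1$, and leave those of the other chosen pairs unchanged. By maximality, $f$ has no $\gamma$-neighbor in $B$ at that point. Repeated points admit no neighbors, so at most $s-\lfloor s/2\rfloor$ directions remain.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ds}]
Let $F$ be the disjoint union of the classes $G_{n,2^{-n}}$, $n\ge2$, and denote their domains by $\Omega_n$. By Lemma~\ref{lem:path}(a), $F$ is not learnable.

Let $S$ be a sequence of $N$ points, and let $B\subseteq F(S)$ be finite and nonempty. We claim that some member of $B$ has $\gamma$-neighbors in $B$ in at most
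\begin{equation}\label{eq:few}
\max\{(N+1)/2,\ \log_2(1/\gamma)\}
\end{equation}
directions. This is clear if the only member of $B$ is the constant vector $1/2$.

Otherwise, there is an $n$ such that $S$ has $s\ge1$ distinct points in $\Omega_n$ and the set $B'$ of members of $B$ that come from $G_{n,2^{-n}}$ is nonempty. Membership in $B'$ can be read from the label of any one point of $\Omega_n$, and all members of $B'$ equal $1/2$ outside $\Omega_n$. So a member of $B'$ has neighbors only at points of $\Omega_n$, hence in at most $s\le n$ directions. This proves the claim when $s=1$ or $2^{-n}>\gamma$. In the remaining case, all neighbors of members of $B'$ lie in $B'$, and the claim follows from Lemma~\ref{lem:path}(b).

If $B$ is a $\gamma$-pseudo-cube, then $N$ is at most the quantity \eqref{eq:few}. Therefore $N\le\max\{1,\log_2(1/\gamma)\}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:half}}

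\begin{proof}
\emph{Necessity for all $\theta>0$.}
A $(\gamma,\theta)$-cube on $n$ points has $\sum_i|E_i|\ge\theta n|U|/2$. By Lemma~\ref{lem:unseen} with the loss $|p-y|/\gamma$, every learner with at most $n/2$ examples has expected absolute error at least $\gamma\theta/4$ on some target. If $\ds_\gamma^\theta(F)=\infty$, then $n$ can be arbitrarily large and $F$ is not learnable.

\smallskip\noindent\emph{Insufficiency for $\theta>1/2$.}
For the class of Theorem~\ref{thm:ds}, a $(\gamma,\theta)$-cube on $N$ points forces $\theta N$ to be at most \eqref{eq:few}. Hence $\ds^\theta_\gamma(F)\le\max\{1/(2\theta-1),\,2\log_2(1/\gamma)\}$.

\smallskip\noindent\emph{Sufficiency for $\theta\le1/2$.}
Since $\ds^{1/2}_\gamma\le\ds^\theta_\gamma$, we may take $\theta=1/2$. Fix an integer $K\ge2$, put $\gamma=1/K$, and choose an even $n\ge4$ with $n>\ds_\gamma^{1/2}(F)$. For a shift $r\in[0,1]$, define a task and a loss from the partial concept $[y-r]^\star_\gamma$:
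\[
\bigl(I_r(y),\ \lambda_r(p,y)\bigr)=
\begin{cases}
(\{1\},\ 1-p),&[y-r]^\star_\gamma=1,\\
(\{0\},\ p),&[y-r]^\star_\gamma=0,\\
([0,1],\ 0),&[y-r]^\star_\gamma=\star.
\end{cases}
\]
Let $S\in\Omega^n$ and let $B\subseteq F(S)$ be finite and nonempty. For an edge $e$ in direction $i$, let $e^1$ and $e^0$ be the sets of $f\in e$ for which $[f_i-r]^\star_\gamma$ equals $1$ and $0$, respectively. By the minimax theorem,
\begin{equation}\label{eq:minimax}
\min_P\max_{f\in B}\sum_{i=1}^n\lambda_r(P(e_{i,f}),f_i)
=\max_\pi\sum_e\min\{\pi(e^0),\pi(e^1)\},
\end{equation}
where $P$ ranges over maps from edges to $[0,1]$, and $\pi$ over distributions on $B$.

Suppose that this value exceeds $n/2-1$. By continuity, some $\pi$ with rational weights gives a sum exceeding $n/2-1$. Represent $\pi$ as the uniform distribution on a finite family $U$ with repetitions. Within each edge $e$, match as many copies of members of $e^0$ to copies of members of $e^1$ as possible. This gives a $\gamma$-neighbor graph with more than $(n/2-1)|U|$ matched pairs. Repeatedly deleting a vertex of degree at most $n/2-1$ cannot exhaust such a graph. What remains is a $(\gamma,1/2)$-cube on $n$ points, contrary to the choice of $n$.

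Thus \eqref{eq:minimax} is at most $(1/2-1/n)n$, and Lemma~\ref{lem:compact} applies to $\lambda_r$. Replace the resulting output $h$ by $\ind{h\ge u}$, with $u$ uniform on $(0,1]$. The new output errs at $x$ with probability $\lambda_r(h(x),f(x))$, so we have an $(n-1,1/n)$-weak learner for $(F,I_r)$.

Apply Corollary~\ref{cor:strong} to each shift $r=j/K$, $j\in[K]$, with error $1/K^2$ and failure probability $\delta/K$. Call the outputs $g_1,\ldots,g_K$, and predict with their $K$-fold mean. Suppose that no $g_j$ errs at $x$. Then $g_j(x)=1$ for $j\le Kf(x)-1$ and $g_j(x)=0$ for $j\ge Kf(x)+1$, so the mean is within $2/K$ of $f(x)$. With probability at least $1-\delta$, this holds outside a set of measure $1/K$, and the absolute error is at most $3/K$. As $K$ is arbitrary, $F$ is learnable.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:finite}}

We follow the disambiguation argument of \citet{AK}, which rests on the following result.

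\begin{lemma}[\citealp{AHHM}]\label{lem:disamb}
Let $\Omega'$ be finite and $d\ge1$. Every partial class on $\Omega'$ with $\vc\le d$ is disambiguated by some $\bar F$ with $\log|\bar F|\le Cd\Log^2|\Omega'|$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Suppose that $[F-r]^\star_\gamma$ shatters a set $S$ of size $\ell\ge1$. For $x\in S$, let $Y_x^+$ be the set of values of $F$ at $x$ that are at least $r(x)+\gamma$, and let $Y_x^-$ be the set of those that are at most $r(x)-\gamma$. Both are nonempty. Put
\[
\Omega'=\{(x,a,b):x\in S,\ a\in Y_x^+,\ b\in Y_x^-\},\qquad|\Omega'|\le\ell L^2.
\]
For $f\in F$, let $f^\star(x,a,b)$ be $1$ if $f(x)=a$, be $0$ if $f(x)=b$, and be $\star$ otherwise.

A set shattered by $F^\star=\{f^\star:f\in F\}$ cannot contain two triples with the same $x$, because $f(x)$ cannot lie in both $Y_x^+$ and $Y_x^-$. On the corresponding points of $S$, the restriction of $F$ therefore contains the product of the pairs $\{a,b\}$, which is a $\gamma$-pseudo-cube. Every single triple is shattered, so $1\le\vc(F^\star)\le d$.

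Let $\bar F$ be given by Lemma~\ref{lem:disamb}. For $\bar f\in\bar F$, form the max-min aggregate
\[
x\mapsto\max_{a\in Y_x^+}\ \min_{b\in Y_x^-}\ \bar f(x,a,b).
\]
If $\bar f$ disambiguates $f^\star$, this aggregate equals $1$ when $f(x)\in Y_x^+$, as one sees by taking $a=f(x)$. It equals $0$ when $f(x)\in Y_x^-$, by taking $b=f(x)$. Hence the aggregates realize all $2^\ell$ patterns on $S$. It follows that $2^\ell\le|\bar F|$, so $\ell\le Cd\Log^2(\ell L^2)$. Then either $\ell\le Cd\Log^2L$ or $\ell\le Cd\Log^2\ell$, and the latter implies $\ell\le Cd\Log^2d$. This proves the upper bound.

For the converse, take $F=G_{n,\gamma}$. A row has $n-1$ entries in $\{0,\ldots,2n\}$ and determines its bit, which bounds the number of values. Every $v\in\{0,1\}^n$ occurs, so the shift $r\equiv1/2$ gives $\fat_\gamma(F)=n$. The other two claims follow from Lemma~\ref{lem:path}.
\end{proof}

\section{Discussion}

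We determined the worst-case sample complexity of realizable regression and showed that the scale-sensitive DS dimension does not characterize learnability. Both departures from classification have one cause. A classifier must predict everything that a label reveals, whereas a regressor reads whole labels and has to predict only their leading digits. In Theorem~\ref{thm:lower}, the remaining digits expose most bits on every large set of points, while leaving about $\log n$ of $n$ bits undetermined. In Theorem~\ref{thm:ds}, they destroy every large pseudo-cube while rarely exposing a bit.

Our matching bounds concern the worst class of a given dimension; particular classes, such as binary ones, are learned faster. The main remaining question is the role of precision. The class in Theorem~\ref{thm:lower} uses labels with about $\eps^{-1}\log(1/\eps)$ bits.

\paragraph{Open problem.}
Is the factor $\log(1/\eps)$ in Theorem~\ref{thm:upper} still necessary, at a fixed scale $\gamma$, when labels have only $O(\log(1/\eps))$ bits?

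\medskip
We also leave open the gap between $\log L/\log\log L$ and $\log^2L$ in Theorem~\ref{thm:finite}.

\appendix
\section{Auxiliary results}

\subsection{From finite families to learners}

\begin{lemma}\label{lem:compact}
Let $\lambda:[0,1]^2\to[0,1]$ be lower semicontinuous in its first argument. Suppose that for every $S\in\Omega^n$ and every finite $B\subseteq F(S)$ there is a map $P:[n]\times[0,1]^{n-1}\to[0,1]$ with
\begin{equation}\label{eq:loo}
\sum_{i=1}^n\lambda(P(i,f_{-i}),f_i)\le\alpha n,\qquad f\in B.
\end{equation}
Then some learner with $n-1$ examples satisfies $\E\lambda(h(x),f(x))\le\alpha$ for all $f\in F$ and all $\mu$, where $x\sim\mu$ is a fresh point.
\end{lemma}

\begin{proof}
Fix $S$. The maps $P$ form a compact space in the product topology, and for each $f\in F(S)$ the inequality \eqref{eq:loo} defines a closed subset. These subsets have the finite intersection property, so a single $P_S$ works for all of $F(S)$.

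The learner draws $i\in[n]$ uniformly. To predict at $x$, it inserts $x$ into the sample at position $i$, obtaining a sequence $S$, and returns $P_S(i,f_{-i})$. For $x\sim\mu$, the sequence $S$ has law $\mu^n$ and is independent of $i$. Averaging over $i$ for fixed $S$ proves the claim.
\end{proof}

\subsection{From leave-one-out error to high probability}

The following argument is due to \citet{ACSZ}.

\begin{lemma}\label{lem:whp}
Fix a task $I$ and an integer $m\ge1$. Let $A$ be a learner whose output law does not depend on the order of the sample. Suppose that
\[
\sum_{i=1}^n\P\bigl(A(z_{-i})\text{ errs at }x_i\bigr)\le M
\]
for all $m<n\le2m$ and all samples $z$ of size $n$ labeled by a member of $F$. Then some learner with $2m$ examples errs, with probability at least $1-\delta$, on a set of measure at most $(6M+8\log(1/\delta))/m$.
\end{lemma}

\begin{proof}
For $m<t\le2m$, let $\ell_t\in[0,1]$ be the probability, over the randomness of $A$ only, that $A(z_1,\ldots,z_{t-1})$ errs at $x_t$. Let $R_t=\E[\ell_t\mid x_1,\ldots,x_{t-1}]$.

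Let $\mathcal G_t$ be generated by the multiset $\{x_1,\ldots,x_t\}$ and by $x_{t+1},\ldots,x_{2m}$. The variables $\ell_{t+1},\ldots,\ell_{2m}$ are $\mathcal G_t$-measurable, and exchangeability gives $\E[\ell_t\mid\mathcal G_t]\le M/t\le M/m$. Condition successively on $\mathcal G_{m+1},\ldots,\mathcal G_{2m}$ and use $e^u\le1+(e-1)u$ on $[0,1]$. This yields
\[
\E\exp\Bigl(\sum_t\ell_t\Bigr)\le e^{(e-1)M}.
\]
Conditioning on the past instead, and using $e^{-u}\le1-(1-1/e)u$ on $[0,1]$, we get
\[
\E\exp\Bigl((1-1/e)\sum_tR_t-\sum_t\ell_t\Bigr)\le1.
\]
By Cauchy--Schwarz, $\E\exp\bigl(\frac{1-1/e}2\sum_tR_t\bigr)\le e^{(e-1)M/2}$. Markov's inequality then gives $\sum_tR_t\le3M+4\log(1/\delta)$ with probability at least $1-\delta$.

Given the sample, let $\tau$ be uniform on $\{m+1,\ldots,2m\}$, and let $h(x)$ be the smallest median of the random variable $A(z_1,\ldots,z_{\tau-1})(x)$. If $h$ errs at $x$, this variable lies outside the interval $I(f(x))$ with probability at least $1/2$. The set of such $x$ has measure at most $\frac2m\sum_tR_t$.
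\end{proof}

\subsection{Neighbors at unseen points}

\begin{lemma}\label{lem:unseen}
Consider a $\gamma$-neighbor graph on $(x_1,\ldots,x_n)$ and a loss $\lambda\ge0$ such that
\[
\lambda(p,f_u(x_i))+\lambda(p,f_w(x_i))\ge1,\qquad p\in[0,1],\ \{u,w\}\in E_i,\ i\in[n].
\]
Let $u$ be uniform on $U$. Train any learner on $m\le n/2$ points drawn uniformly from the sequence and labeled by $f_u$. Then its output $h$ satisfies
\[
\E\sum_{i=1}^n\lambda(h(x_i),f_u(x_i))\ge\frac1{2|U|}\sum_{i=1}^n|E_i|.
\]
\end{lemma}

\begin{proof}
If $E_i$ is nonempty, then $x_i$ occurs only once in the sequence, so the sample misses it with probability at least $1-m/n\ge1/2$. Condition on such sample points and on the randomness of the learner. The two ends of each pair in $E_i$ give the same labeled sample, hence the same $h(x_i)$, and their losses at $x_i$ sum to at least $1$. The pairs are disjoint, so the average loss at $x_i$ over $u$ is at least $|E_i|/|U|$. Summing over $i$ completes the proof.
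\end{proof}

\begin{thebibliography}{99}\small

\bibitem[Aden-Ali et~al.(2023)]{ACSZ}
I.~Aden-Ali, Y.~Cherapanamjeri, A.~Shetty and N.~Zhivotovskiy. Optimal PAC bounds without uniform convergence. \emph{FOCS}, 2023.

\bibitem[Alon et~al.(1997)]{ABCH}
N.~Alon, S.~Ben-David, N.~Cesa-Bianchi and D.~Haussler. Scale-sensitive dimensions, uniform convergence, and learnability. \emph{J.~ACM}, 44(4), 1997.

\bibitem[Alon et~al.(2021)]{AHHM}
N.~Alon, S.~Hanneke, R.~Holzman and S.~Moran. A theory of PAC learnability of partial concept classes. \emph{FOCS}, 2021.

\bibitem[Attias and Kontorovich(2021)]{AK}
I.~Attias and A.~Kontorovich. Fat-shattering dimension of $k$-fold aggregations. arXiv preprint, 2021.

\bibitem[Attias et~al.(2023)]{AHKKV}
I.~Attias, S.~Hanneke, A.~Kalavasis, A.~Karbasi and G.~Velegkas. Optimal learners for realizable regression: PAC learning and online learning. \emph{NeurIPS}, 2023.

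\bibitem[Bartlett et~al.(1996)]{BLW}
P.~Bartlett, P.~Long and R.~Williamson. Fat-shattering and the learnability of real-valued functions. \emph{J.~Comput. Syst. Sci.}, 52(3), 1996.

\bibitem[Ben-David et~al.(1995)]{BCHL}
S.~Ben-David, N.~Cesa-Bianchi, D.~Haussler and P.~Long. Characterizations of learnability for classes of $\{0,\ldots,n\}$-valued functions. \emph{J.~Comput. Syst. Sci.}, 50(1), 1995.

\bibitem[Brukhim et~al.(2022)]{BCDMY}
N.~Brukhim, D.~Carmon, I.~Dinur, S.~Moran and A.~Yehudayoff. A characterization of multiclass learnability. \emph{FOCS}, 2022.

\bibitem[da~Cunha et~al.(2025)]{CLR}
A.~da~Cunha, K.~G. Larsen and M.~Ritzert. Boosting, voting classifiers and randomized sample compression schemes. \emph{ALT}, 2025.

\bibitem[Daniely and Shalev-Shwartz(2014)]{DS}
A.~Daniely and S.~Shalev-Shwartz. Optimal learners for multiclass problems. \emph{COLT}, 2014.

\bibitem[Freund and Schapire(1997)]{FS}
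Y.~Freund and R.~Schapire. A decision-theoretic generalization of on-line learning and an application to boosting. \emph{J.~Comput. Syst. Sci.}, 55(1), 1997.

\bibitem[Hanneke(2016)]{Hanneke}
S.~Hanneke. The optimal sample complexity of PAC learning. \emph{JMLR}, 17, 2016.

\bibitem[Hanneke et~al.(2019)]{HKS}
S.~Hanneke, A.~Kontorovich and M.~Sadigurschi. Sample compression for real-valued learners. \emph{ALT}, 2019.

\bibitem[Haussler et~al.(1994)]{HLW}
D.~Haussler, N.~Littlestone and M.~Warmuth. Predicting $\{0,1\}$-functions on randomly drawn points. \emph{Inform. and Comput.}, 115(2), 1994.

\bibitem[H{\o}gsgaard et~al.(2026)]{HLZ}
M.~M. H{\o}gsgaard, K.~G. Larsen and L.-Y. Zou. The interplay between interpolation and aggregation in regression: optimal sample complexity. Preprint, 2026.

\bibitem[K\'egl(2003)]{Kegl}
B.~K\'egl. Robust regression by boosting the median. \emph{COLT}, 2003.

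\bibitem[Larsen and Ritzert(2022)]{LR}
K.~G. Larsen and M.~Ritzert. Optimal weak to strong learning. \emph{NeurIPS}, 2022.

\bibitem[Littlewood(1953)]{Littlewood}
J.~E. Littlewood. \emph{A Mathematician's Miscellany}. Methuen, 1953.

\bibitem[Pabbaraju(2026)]{Pabbaraju}
C.~Pabbaraju. The optimal sample complexity of multiclass and list learning. Preprint, 2026.

\bibitem[Simon(1997)]{Simon}
H.~U. Simon. Bounds on the number of examples needed for learning functions. \emph{SIAM J.~Comput.}, 26(3), 1997.

\bibitem[Vapnik and Vashist(2009)]{VV}
V.~Vapnik and A.~Vashist. A new learning paradigm: learning using privileged information. \emph{Neural Networks}, 22(5--6), 2009.

\end{thebibliography}

\end{document}
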